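\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

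\title[A short proof of Atobe's formulas]{A short proof of Atobe's formulas for Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We give a short proof of Atobe's description of the Jacquet modules of tempered representations
of $p$-adic split odd special orthogonal groups and symplectic groups.
In the essential case the representations come in pairs.
The sum of a pair is parabolically induced,
and its difference is a combination of endoscopic transfers whose Jacquet modules can be written down at once.
The proof needs neither M{\oe}glin's construction of packets,
nor composition series of standard modules, nor highest derivatives.
\end{abstract}

\maketitle

\section{Introduction}
Let $P=MN$ be a parabolic subgroup of a $p$-adic reductive group $G$.
Two exact functors connect the representations of $M$ with those of $G$:
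the normalized induction $\Ind_P^G$ and its left adjoint, the Jacquet functor $\Jac_P$.
The cuspidal support of an irreducible representation and the growth of its matrix coefficients
can both be read off from its Jacquet modules.
One would therefore like to compute these modules in terms of a classification.

For split $\SO_{2n+1}(F)$ and $\Sp_{2n}(F)$,
Arthur's local Langlands correspondence \cite{Ar} labels the irreducible tempered representations as $\pi(\phi,\eta)$,
where $\phi$ is an $L$-parameter and $\eta$ is a character of its component group.
Atobe computed their Jacquet modules in two theorems \cite[Theorems 4.2, 4.3]{At}.
In this paper we give a short proof of both, in their full generality.
\vskip10pt

The first theorem (Theorem \ref{jac1}) describes $\Jac_{\rho|\cdot|^x}(\pi(\phi,\eta))$,
the part of a Jacquet module belonging to one supercuspidal representation $\rho|\cdot|^x$ of $\GL_d(F)$.
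The answer depends on the multiplicity $m$ of $\rho\boxtimes S_{2x+1}$ in $\phi$, and the hard case is $m=2$.
The original proof descends from larger groups by M{\oe}glin's construction,
finds the composition series of two families of standard modules
by means of Casselman's criterion and Plancherel measures,
and computes an iterated Jacquet module in order to obtain a sharp lower bound.

We argue as follows.
When $m=2$, the representation $\pi_+=\pi(\phi,\eta)$ has a partner $\pi_-$,
obtained by changing the sign of $\eta$ at $\rho\boxtimes S_{2x+1}$.
The sum $\pi_++\pi_-$ is an induced representation, so Tadi\'c's formula applies to it.
The difference $\pi_+-\pi_-$ is a combination of those endoscopic transfers
in which the two copies of $\rho\boxtimes S_{2x+1}$ go to \emph{different} factors of the endoscopic group.
Now $\Jac_{\rho|\cdot|^x}$ acts on a transfer by the Leibniz rule,
and on each factor the multiplicity is one, so that a one-line calculation on a general linear group suffices.
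Averaging the two results gives the theorem.

The second theorem (Theorem \ref{jac2}) recovers all Jacquet modules of $\pi(\phi,\eta)$
from the iterates of the operators $\Jac_{\rho|\cdot|^x}$.
The main step is to decide which iterates can be nonzero.
In \cite{At} this is done by an induction through the cases of the first theorem.
We read it off from the general linear group, without using the first theorem.
We also treat all $\rho$ simultaneously.
\vskip10pt

Besides the standard facts on induction and Jacquet modules,
the proofs use only Arthur's theorem (Theorem \ref{LLC})
and the compatibility of Jacquet functors with endoscopic transfer (Theorem \ref{comp}),
due to Hiraga \cite{H}, M{\oe}glin--Waldspurger \cite{MW1} and Xu \cite{X}.
The latter is a general statement on stable characters, in which $L$-packets play no role.
It is already an input to \cite{At}, through Xu's lemmas and M{\oe}glin's construction.
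No result of \cite{At} is used.

The idea of combining this compatibility with the endoscopic character identities is not ours.
It goes back to M{\oe}glin, and Xu used it to prove Theorem \ref{jac1} for discrete series \cite[Lemma 7.3]{X}.
Our argument for $m=1$ is his, and Lemma \ref{stable}, which we prove,
is essentially contained in \cite[Lemma 7.2]{X} and \cite[\S 2]{MW2}.
The closest earlier work is the appendix of
Atobe--Gan--Ichino--Kaletha--M\'inguez--Shin \cite[Appendix C]{AGIKMS},
which reproves results of \cite{At} from the same compatibility, without larger groups, and includes unitary groups.
That appendix is organized around the higher derivatives $D^{(k)}$ and the properties of highest derivatives
(see \cite[Lemma C.2.2, Theorem C.4.3]{AGIKMS}).
Here these do not appear.
Theorem \ref{jac1} follows from a linear computation with first derivatives,
in which no constituent of a Jacquet module has to be identified.
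The original argument has also been carried over to further groups in \cite[\S 4]{CCW}.
The enhanced component group, the reduction to $m\leq2$ and the inversion of a triangular matrix are taken from \cite{At}.
What we believe to be new is the sum-and-difference proof for $m=2$ and the direct route to Theorem \ref{jac2}.
\vskip10pt

In \S \ref{ind-jac} we fix the Leibniz rules for induced representations and prove two lemmas on segments.
In \S \ref{s.LLC} we state the results on endoscopy that we assume.
The main theorems and an example are in \S \ref{desc}, and the proofs are in \S \ref{pf}.

\subsection*{Notation}
The field $F$ is non-archimedean local of characteristic zero, with Weil group $W_F$.
The letter $\rho$ stands for an irreducible unitary supercuspidal representation of some $\GL_d(F)$,
and also for the corresponding representation of $W_F$.
We write $S_a$ for the $a$-dimensional irreducible representation of $\SL_2(\C)$, and put $S_0=0$.
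Identities between representations are taken in Grothendieck groups with complex coefficients,
whose elements we identify with their characters.

\section{Induction and Jacquet functors}\label{ind-jac}

\subsection{General linear groups}
Let $\RR$ be the direct sum of the Grothendieck groups of finite length representations of $\GL_k(F)$ for $k\geq0$.
It is a commutative graded ring under the normalized induction $\times$.
We call $\xi=\rho|\cdot|^x$ a \textbf{letter}, and $x\in\R$ its \textbf{exponent}.
For a representation $\tau$ of $\GL_k(F)$, define $L_\xi(\tau)$ and $R_\xi(\tau)$ by requiring that
$\xi\otimes L_\xi(\tau)$ and $R_\xi(\tau)\otimes\xi$ be the $\xi$-parts
of the semisimplified Jacquet modules of $\tau$ of types $(d,k-d)$ and $(k-d,d)$, respectively.
They are zero if $k<d$.
Every $L_\xi$ commutes with every $R_{\xi'}$,
and all these operators are derivations of $\RR$ by the geometric lemma \cite{BZ}.

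A \textbf{segment} $[x,y]_\rho$ is a word $(\rho|\cdot|^x,\rho|\cdot|^{x-1},\dots,\rho|\cdot|^y)$.
Its first letter is its \textbf{top}.
The product of its letters has a unique irreducible subrepresentation $\pair{\rho;x,\dots,y}$.
We read this symbol as $1\in\RR$ if $y=x+1$, and we put $\St(\rho,2x+1)=\pair{\rho;x,\dots,-x}$.
By \cite[Proposition 9.5]{Z}, for $x\geq y$ we have
\begin{equation}\label{seg}
L_{\rho|\cdot|^x}\pair{\rho;x,\dots,y}=\pair{\rho;x-1,\dots,y},
\quad
R_{\rho|\cdot|^y}\pair{\rho;x,\dots,y}=\pair{\rho;x,\dots,y+1},
\end{equation}
and all other $L_\xi$ and $R_\xi$ kill $\pair{\rho;x,\dots,y}$.

Choose a total order on the set of all $\rho$,
and order the segments $[x,y]_\rho$ lexicographically by $(x,\rho,y)$.
Among segments with the same top, the longer ones thus come first.
A \textbf{multisegment} is a finite non-decreasing sequence $\fm$ of segments.
We order multisegments lexicographically.
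Let $\Delta_\fm$ be the product of the representations attached to the segments of $\fm$.
By the Langlands classification, the $\Delta_\fm$ form a basis of $\RR$.
If concatenating the segments of $\fm$ gives the word $(\xi_1,\dots,\xi_r)$, we set
\[
L_\fm=L_{\xi_r}\circ\dots\circ L_{\xi_1},
\]
and we write $\ell_\fm(\tau)\in\C$ for the component of $L_\fm(\tau)$ in degree zero.
By \eqref{seg}, $L_\fm(\Delta_\fn)$ is a sum over all ways of
deleting $\xi_1,\dots,\xi_r$ in turn from the current tops of the segments of $\fn$.

\begin{lem}\label{tri}
We have $\ell_\fm(\Delta_\fm)>0$, and $\ell_\fm(\Delta_\fn)=0$ if $\fm<\fn$.
Consequently, an element of $\RR$ killed by all $\ell_\fm$ is zero.
\end{lem}
\begin{proof}
We may assume that $\fm\leq\fn$ are non-empty and of the same degree.
The first segment $\gamma$ of $\fm$ is at most every segment of $\fn$.
The top of $\gamma$ has to be deleted from a segment $\gamma'$ of $\fn$ with the same top.
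The remaining letters of $\gamma$ have smaller exponents than the tops of all other segments of $\fn$,
so they have to be deleted from $\gamma'$ too.
This forces $\gamma'\leq\gamma$, hence $\gamma'=\gamma$.
Therefore $L_\gamma(\Delta_\fn)=c\,\Delta_{\fn-\gamma}$, where $c\geq0$ is the multiplicity of $\gamma$ in $\fn$.
If $c>0$, then $\fn$ begins with $\gamma$, and induction applies to $\fm-\gamma\leq\fn-\gamma$.
For the last assertion, apply to a nonzero element the $\ell_\fm$ for the least $\fm$ in its expansion.
\end{proof}

\begin{lem}\label{supp}
Let $\tau=\prod_{i\in I}\St(\rho_i,2x_i+1)$.
Let $K$ be the finite set of multisegments obtained by keeping an initial part, possibly empty,
of each $[x_i,-x_i]_{\rho_i}$.
If $\fm\notin K$, then $L_\fm(\tau)=0$, and $\ell_\fm(\Delta_\fk)=0$ for all $\fk\in K$.
\end{lem}
\begin{proof}
If one of these is nonzero, the letters of $\fm$ can be deleted in turn from the segments $[x_i,-x_i]_{\rho_i}$.
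Let $\gamma=[x,y]_\rho$ be a segment of $\fm$.
All letters of $\gamma$, and all letters preceding it, have exponent at most $x$.

When the turn of $\gamma$ comes, a segment that has already been shortened
therefore contains only exponents less than $x$.
So the top of $\gamma$ is deleted from an untouched segment, with index $i=i(\gamma)$ say, and $(\rho_i,x_i)=(\rho,x)$.
In particular, the indices $i(\gamma)$ are distinct for the different members $\gamma$ of the sequence $\fm$.
The last letter of $\gamma$ is deleted from some $[x_j,-x_j]_{\rho_j}$,
whose original top is deleted at that step or earlier.
Hence $x_j\leq x$, and $y\geq-x_j\geq-x$.
Thus $\gamma$ is an initial part of the segment with index $i(\gamma)$, and $\fm\in K$.
\end{proof}

\subsection{Classical groups}\label{so-sp}
Let $G$ be split $\SO_{2n+1}$ or $\Sp_{2n}$.
Let $P_k$ be the standard parabolic subgroup with Levi factor $\GL_k\times G_0$,
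and write $\tau\rtimes\pi_0$ for normalized induction from it.
For a representation $\pi$ of $G(F)$ of finite length, put
\[
\mu^*(\pi)=\sum_{k=0}^n\Jac_{P_k}(\pi).
\]
Let $\mu^*_\rho(\pi)$ be the sum of those irreducible terms $\tau\otimes\pi_0$ of $\mu^*(\pi)$
for which the cuspidal support of $\tau$ consists of letters $\rho|\cdot|^x$.
For a letter $\xi$, let $\xi\otimes\Jac_\xi(\pi)$ be the $\xi$-part of $\Jac_{P_d}(\pi)$.
It is zero if there is no such Levi subgroup.
If $\fm$ has the word $(\xi_1,\dots,\xi_r)$, we put $\Jac_\fm=\Jac_{\xi_r}\circ\dots\circ\Jac_{\xi_1}$.
Transitivity of Jacquet functors gives
\begin{equation}\label{trans}
(\ell_\fm\otimes\id)\,\mu^*(\pi)=\Jac_\fm(\pi).
\end{equation}
We have $\tau\rtimes\pi=\tau^\vee\rtimes\pi$ in the Grothendieck group.
Tadi\'c's formula \cite{T} expresses $\mu^*(\tau\rtimes\pi)$ through the Jacquet modules of $\tau$ and $\pi$.
Its $\xi$-part reads
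\begin{equation}\label{tdc}
\Jac_\xi(\tau\rtimes\pi)=\bigl(L_\xi(\tau)+R_{\xi^\vee}(\tau)\bigr)\rtimes\pi+\tau\rtimes\Jac_\xi(\pi).
\end{equation}

The quasi-split group $\SO^\chi_{2n}$ of discriminant character $\chi$ will occur as a factor of endoscopic groups.
For it we follow the conventions of \cite{Ar,X}.
A representation is identified with its conjugate under $\mathrm{O}^\chi_{2n}(F)$,
so that characters are evaluated only on test functions invariant under the outer automorphism.
The operator $\Jac_\xi$ is defined as above, except for split $\SO_{2d}$.
There one adds the contributions of $\pi$ and of its outer conjugate along a fixed Siegel parabolic subgroup.
By a \textbf{classical group} we mean a group of one of these three kinds.

\section{The local Langlands correspondence and endoscopy}\label{s.LLC}

\subsection{Parameters and component groups}
An $L$-parameter for $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}^\chi$ is a representation of $W_F\times\SL_2(\C)$
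which is, respectively, symplectic of dimension $2n$, orthogonal of dimension $2n+1$ and determinant $1$,
or orthogonal of dimension $2n$ and determinant $\chi$.
It is \textbf{of good parity} if it has the form
\[
\phi=\bigoplus_{i\in I}\phi_i,\qquad \phi_i=\rho_i\boxtimes S_{2x_i+1},
\]
with every $\phi_i$ self-dual of the same type as $\phi$.
These parameters form the set $\Phi_\gp(G)$.
The irreducible self-dual representation of $\GL_N(F)$ attached to $\phi$, where $N=\dim\phi$, is
\[
\tau_\phi=\prod_{i\in I}\St(\rho_i,2x_i+1).
\]

Let $G$ be $\SO_{2n+1}$ or $\Sp_{2n}$.
The \textbf{enhanced component group} of $\phi$ is $\AA_\phi=\bigoplus_{i\in I}(\Z/2\Z)\alpha_i$.
For $J\subset I$, put
\[
\alpha_J=\sum_{i\in J}\alpha_i,\qquad \phi_J=\bigoplus_{i\in J}\phi_i,\qquad J^c=I\setminus J,
\]
and let $z_\phi=\alpha_I$.
The usual component group $A_\phi$ is the quotient of $\AA_\phi$
by the elements $\alpha_i+\alpha_j$ with $\phi_i\cong\phi_j$.

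\subsection{Arthur's theorem}
We use two kinds of endoscopic transfer, both with Whittaker normalization.
A Whittaker datum is fixed for each group, compatibly with passage to Levi subgroups.

The \textbf{twisted transfer} takes stable virtual characters of a classical group
to twisted virtual characters of $\GL_N(F)$,
that is, to characters of $\GL_N(F)\rtimes\pair{\theta}$ restricted to the non-identity coset.
Here $\theta$ is the pinned outer involution.
This transfer is injective \cite[Corollary 2.1.2]{Ar}.

The \textbf{ordinary transfer} goes from $G_1\times G_2$ to $G$, where $n_1+n_2=n$ and
\[
(G,\ G_1\times G_2)=(\SO_{2n+1},\ \SO_{2n_1+1}\times\SO_{2n_2+1})
\quad\text{or}\quad
(\Sp_{2n},\ \Sp_{2n_1}\times\SO^\chi_{2n_2}).
\]
In the first case we put $\chi=1$.
In both cases the embedding of $L$-groups sends a pair of parameters $(\psi_1,\psi_2)$ to $\psi_1\chi\oplus\psi_2$.
For stable virtual characters $\Sigma_1$ and $\Sigma_2$ of the two factors,
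we denote the transfer of $\Sigma_1\otimes\Sigma_2$ by $\Sigma_1\star\Sigma_2$.

\begin{thm}[{\cite[Theorems 1.5.1, 2.2.1, Proposition 2.4.3]{Ar}}]\label{LLC}
Let $G$ be a classical group and $\phi\in\Phi_\gp(G)$.
\begin{enumerate}
\item
The sum $\Sigma_\phi$ of the members of the $L$-packet $\Pi_\phi$ is stable.
Its twisted transfer is the twisted character of an extension of $\tau_\phi$ to $\GL_N(F)\rtimes\pair{\theta}$.

\item
Let $G$ be $\SO_{2n+1}$ or $\Sp_{2n}$.
The members $\pi(\phi,\eta)$ of $\Pi_\phi$ are indexed by the characters $\eta$ of $A_\phi$ with $\eta(z_\phi)=1$.
Put $\pi(\phi,\eta)=0$ for all other $\eta\in\widehat{\AA_\phi}$, and
\[
\Theta_\phi(J)=\sum_{\eta\in\widehat{\AA_\phi}}\eta(\alpha_J)\,\pi(\phi,\eta)\qquad(J\subset I).
\]
If $\dim\phi_J$ is even and $\chi=\det\phi_J$, then
\begin{equation}\label{ecr}
\Theta_\phi(J)=\Sigma_{\phi_{J^c}\chi}\star\Sigma_{\phi_J}.
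\end{equation}

\item
In the setting of (2), if $\phi=\phi_0\oplus(\rho\boxtimes S_a)^{\oplus2}$ and $\pi(\phi_0,\eta_0)\neq0$, then
\[
\St(\rho,a)\rtimes\pi(\phi_0,\eta_0)=\sum_{\eta|\AA_{\phi_0}=\eta_0}\pi(\phi,\eta).
\]
\end{enumerate}
\end{thm}

Note that $\Theta_\phi(J)=\Theta_\phi(J^c)$, and that at least one of $\phi_J$ and $\phi_{J^c}$ has even dimension.
So \eqref{ecr} accounts for every $J$.
Fourier inversion on $\AA_\phi$ gives, for every $\eta\in\widehat{\AA_\phi}$,
\begin{equation}\label{fourier}
\pi(\phi,\eta)=2^{-|I|}\sum_{J\subset I}\eta(\alpha_J)\,\Theta_\phi(J).
\end{equation}

\subsection{Jacquet functors and transfer}
Casselman's formula \cite{C} gives the character of a Jacquet module
in terms of the original character on sufficiently contracting elements.
Together with the descent of transfer factors to Levi subgroups, this implies that transfer commutes with Jacquet functors.
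We need the following two cases.

\begin{thm}[{\cite[\S 6, Appendix C]{X}; see also \cite{H,MW1}}]\label{comp}
Let $\xi$ be a letter of $\GL_d(F)$.
The operator $\Jac_\xi$ preserves stability, and has the following properties.
\begin{enumerate}
\item
Let $G$ be a classical group with a Levi subgroup $\GL_d\times G_0$.
Let $\Sigma$ be a stable virtual character of $G(F)$ whose twisted transfer is
the twisted character of a finite length representation $\Pi$ of $\GL_N(F)\rtimes\pair{\theta}$.
Then the twisted transfer of $\Jac_\xi(\Sigma)$ is the twisted character of
a finite length representation of $\GL_{N-2d}(F)\rtimes\pair{\theta}$
whose class in $\RR$ is $L_\xi R_{\xi^\vee}(\Pi)$.

\item
For stable virtual characters $\Sigma_1$ of $G_1(F)$ and $\Sigma_2$ of $G_2(F)$, we have
\[
\Jac_\xi(\Sigma_1\star\Sigma_2)=\Jac_{\xi\chi}(\Sigma_1)\star\Sigma_2+\Sigma_1\star\Jac_\xi(\Sigma_2),
\]
where $\xi\chi=\xi\otimes(\chi\circ\det)$.
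\end{enumerate}
\end{thm}

The split group $\SO_2=\GL_1$ is allowed here, although it gives non-elliptic endoscopic data.
For it the transfers are parabolic inductions, and the assertions reduce to the geometric lemma;
for instance, (2) becomes \eqref{tdc}.

\section{Formulas for Jacquet modules}\label{desc}

\subsection{Statements}
From now on $G$ is split $\SO_{2n+1}$ or $\Sp_{2n}$, unless stated otherwise.
Let $\phi\in\Phi_\gp(G)$.
We shall see in Lemma \ref{stable} that $\Jac_{\rho|\cdot|^x}$ vanishes on $\Pi_\phi$
unless $2x+1$ is a positive integer and $\rho\boxtimes S_{2x+1}\subset\phi$.
In the remaining case $\rho$ is self-dual, and we put
\[
\xi=\rho|\cdot|^x,\quad
\sigma=\rho\boxtimes S_{2x+1},\quad
\St=\St(\rho,2x+1),\quad
\Lambda=\pair{\rho;x,\dots,-(x-1)}.
\]
Thus $\Lambda=1$ if $x=0$.
Write $\phi=\phi_0\oplus\sigma^{\oplus m}$ with $\sigma\not\subset\phi_0$.
If $x>0$, let $\phi'$ be obtained from $\phi$ by replacing one copy of $\sigma$ with $\rho\boxtimes S_{2x-1}$.
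Then $\AA_{\phi'}=\AA_\phi$ if $x>1/2$, while $\AA_{\phi'}\subset\AA_\phi$ lacks one generator if $x=1/2$.
For $\eta\in\widehat{\AA_\phi}$, we write $\eta_0$ and $\eta'$ for its restrictions to $\AA_{\phi_0}$ and $\AA_{\phi'}$.

\begin{thm}[Atobe]\label{jac1}
Suppose that $\pi(\phi,\eta)\neq0$.
\begin{enumerate}
\item
If $m\geq3$, write $m=2r+\delta$ with $\delta\in\{1,2\}$. Then
\[
\Jac_\xi(\pi(\phi,\eta))
=2r\cdot\Lambda\rtimes\pi(\phi-\sigma^{\oplus2},\eta)
+\St^{\times r}\rtimes\Jac_\xi\bigl(\pi(\phi_0\oplus\sigma^{\oplus\delta},\eta)\bigr),
\]
where the usual component groups of the three parameters are identified.

\item
If $x>0$ and $m=1$, then $\Jac_\xi(\pi(\phi,\eta))=\pi(\phi',\eta')$.

\item
If $x>0$ and $m=2$, let $\eta_+=\eta$,
and let $\eta_-$ be obtained from $\eta$ by changing its sign on both generators belonging to $\sigma$. Then
\[
\Jac_\xi(\pi(\phi,\eta))=\Lambda\rtimes\pi(\phi_0,\eta_0)+\pi(\phi',\eta'_+)-\pi(\phi',\eta'_-).
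\]

\item
If $x=0$, then $\Jac_\xi(\pi(\phi,\eta))$ is zero for $m=1$, and is $\pi(\phi_0,\eta_0)$ for $m=2$.
\end{enumerate}
\end{thm}

For the second theorem, let $K_\phi$ be the set $K$ of Lemma \ref{supp} for $\tau=\tau_\phi$.
Let $K_{\phi,\rho}\subset K_\phi$ consist of the multisegments all of whose letters are of the form $\rho|\cdot|^x$.
By Lemma \ref{tri}, the matrix
\[
m_{\fk,\fl}=\ell_\fk(\Delta_\fl)\qquad(\fk,\fl\in K_\phi)
\]
is triangular with positive diagonal entries.
Let $(m'_{\fk,\fl})$ be its inverse.

\begin{thm}[Atobe]\label{jac2}
For $\phi\in\Phi_\gp(G)$ and $\pi\in\Pi_\phi$, we have
\[
\mu^*(\pi)=\sum_{\fk,\fl\in K_\phi}m'_{\fk,\fl}\cdot\Delta_\fk\otimes\Jac_\fl(\pi),
\qquad
\mu^*_\rho(\pi)=\sum_{\fk,\fl\in K_{\phi,\rho}}m'_{\fk,\fl}\cdot\Delta_\fk\otimes\Jac_\fl(\pi).
\]
\end{thm}

The second formula is \cite[Theorem 4.3]{At}.
To compare notation, let $\rho\boxtimes S_{a_1},\dots,\rho\boxtimes S_{a_t}$ be the summands of $\phi$ involving $\rho$,
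with $a_1\leq\dots\leq a_t$.
An element of $K_{\phi,\rho}$ is given by the lengths $0\leq k_i\leq a_i$ of the initial parts,
normalized so that $k_{i-1}\geq k_i$ when $a_{i-1}=a_i$.
The exponents in its word form the sequence $\underline{x}(\underline{k})$ of \cite{At}.
Since $m_{\fk,\fl}=0$ unless $\fk$ and $\fl$ have the same multiset of letters,
the block of $K_{\phi,\rho}$ with a given value of $\sum_ik_i$ can be inverted by itself.
The blocks with $2d\sum_ik_i>\dim\phi$ contribute zero.

\begin{cor}
These formulas and Tadi\'c's formula compute $\mu^*(\pi)$ for every irreducible $\pi$ with a generic $L$-parameter.
\end{cor}
\begin{proof}
Such a $\pi$ equals its standard module (\cite[Corollaire 2.14]{MW2}, \cite[Proposition B.1]{GI}).
It is therefore of the form $\Delta_\fn\rtimes\pi_0$ with $\pi_0$ tempered of good parity.
Tadi\'c's formula and Theorem \ref{jac2} reduce the problem to the computation of the $\Jac_\fl(\pi_0)$.
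This can be done one letter at a time, because by \eqref{seg}, \eqref{tdc} and Theorem \ref{jac1},
each $\Jac_\xi$ sends an element of the form $\Delta_\fn\rtimes\pi_0$ to an explicit combination of such elements.
\end{proof}

\subsection{An example}
We illustrate the method with $\phi=S_2\oplus S_4\oplus S_4$ for $\SO_{11}$ and $\xi=|\cdot|^{3/2}$.
Here $\phi'=S_2\oplus S_2\oplus S_4$.
Write $\Pi_\phi=\{\pi_+,\pi_-\}$ and $\Pi_{\phi'}=\{\pi'_+,\pi'_-\}$,
the sign being the value of the character at the repeated summand.
By Theorem \ref{LLC},
\[
\pi_++\pi_-=\St\rtimes\Sigma_{S_2},\qquad \pi_+-\pi_-=\Sigma_{S_2\oplus S_4}\star\Sigma_{S_4}.
\]
The operator $\Jac_\xi$ sends the first expression to $2\Lambda\rtimes\Sigma_{S_2}$.
In the second, it lowers one $S_4$ at a time, and gives
\[
\Sigma_{S_2\oplus S_2}\star\Sigma_{S_4}+\Sigma_{S_2\oplus S_4}\star\Sigma_{S_2}
=(\pi'_++\pi'_-)+(\pi'_+-\pi'_-)=2\pi'_+.
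\]
Hence $\Jac_\xi(\pi_\pm)=\Lambda\rtimes\Sigma_{S_2}\pm\pi'_+$, in agreement with the example in \cite[\S 4.2]{At}.

\section{Proofs of the main theorems}\label{pf}

\subsection{Multiplicity at least three}
By \eqref{seg}, we have $R_{\xi^\vee}(\St)=\Lambda$ and $L_\xi(\St)=\Lambda^\vee$.
So \eqref{tdc} gives, for any $\pi$ and $r\geq1$,
\begin{equation}\label{ind}
\Jac_\xi(\St^{\times r}\rtimes\pi)
=2r\cdot\Lambda\rtimes(\St^{\times(r-1)}\rtimes\pi)+\St^{\times r}\rtimes\Jac_\xi(\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{jac1} (1)]
Take $\pi=\pi(\phi_0\oplus\sigma^{\oplus\delta},\eta)$.
Adding $\sigma^{\oplus2}$ to a parameter that already contains $\sigma$ does not change the usual component group.
Hence $\St^{\times j}\rtimes\pi=\pi(\phi_0\oplus\sigma^{\oplus(\delta+2j)},\eta)$ for all $j\geq0$,
by Theorem \ref{LLC} (3).
Now \eqref{ind} is the assertion.
\end{proof}

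\subsection{Stable and endoscopic characters}

\begin{lem}\label{stable}
Let $\psi$ be a parameter of good parity for any classical group.
\begin{enumerate}
\item
If $L_{\xi_r}\cdots L_{\xi_1}(\tau_\psi)=0$, then $\Jac_{\xi_r}\cdots\Jac_{\xi_1}(\pi)=0$ for all $\pi\in\Pi_\psi$.
In particular, $\Jac_{\rho|\cdot|^x}$ vanishes on $\Pi_\psi$
unless $2x+1$ is a positive integer and $\rho\boxtimes S_{2x+1}\subset\psi$.

\item
Suppose that $\sigma=\rho\boxtimes S_{2x+1}$ occurs exactly once in $\psi$, and put $\xi=\rho|\cdot|^x$.
Then $\Jac_\xi(\Sigma_\psi)=0$ if $x=0$,
and $\Jac_\xi(\Sigma_\psi)=\Sigma_{\psi'}$ with $\psi'=(\psi-\sigma)\oplus(\rho\boxtimes S_{2x-1})$ if $x>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The operators $L$ commute with the operators $R$,
so the composite of the $L_{\xi_i}R_{\xi_i^\vee}$ kills $\tau_\psi$.
By Theorems \ref{LLC} (1) and \ref{comp} (1), the twisted transfer of $\Jac_{\xi_r}\cdots\Jac_{\xi_1}(\Sigma_\psi)$ is zero.
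This stable character is therefore zero.
It is a sum of actual representations, one for each $\pi\in\Pi_\psi$, so each of them is zero.
The last assertion follows from \eqref{seg}.

(2) We have $\tau_\psi=\St(\rho,2x+1)\times\tau_{\psi-\sigma}$,
and the second factor is killed by $L_\xi$ and by $R_{\xi^\vee}$.
By \eqref{seg}, $L_\xi R_{\xi^\vee}(\tau_\psi)$ is $0$ if $x=0$, and is $\tau_{\psi'}$ if $x>0$.
In the first case we conclude as in (1).
In the second case, $\psi'$ has the same type and determinant as $\psi$,
so it is a parameter for the factor $G_0$ of a Levi subgroup $\GL_d\times G_0$.
The irreducible representation $\tau_{\psi'}$ has two extensions to the twisted group,
and their twisted characters differ by a sign.
Theorem \ref{comp} (1) and the injectivity of transfer thus give $\Jac_\xi(\Sigma_\psi)=\pm\Sigma_{\psi'}$.
The sign is $+$, because the left-hand side is an actual representation.
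\end{proof}

Return to the notation of Theorem \ref{jac1}, and put $I_\sigma=\{i\in I\mid\phi_i\cong\sigma\}$.
For $x>0$ and $i\in I_\sigma$, let $\phi^{(i)}$ be the parameter $\phi'$,
indexed by replacing the summand $\phi_i$ with $\rho\boxtimes S_{2x-1}$.
If $x=1/2$, the index $i$ disappears, and we read $\Theta_{\phi^{(i)}}(J)$ as $\Theta_{\phi^{(i)}}(J\setminus\{i\})$.
For $\eta\in\widehat{\AA_\phi}$ with $\eta(z_\phi)=1$, we then have
\begin{equation}\label{fourier'}
2^{-|I|}\sum_{J\subset I}\eta(\alpha_J)\,\Theta_{\phi^{(i)}}(J)=\pi(\phi^{(i)},\eta').
\end{equation}
For $x>1/2$ this is \eqref{fourier}.
For $x=1/2$, formula \eqref{fourier} shows that the left-hand side is $\frac12(1+\eta(\alpha_i))\,\pi(\phi^{(i)},\eta')$.
If $\eta(\alpha_i)=-1$, then $\eta'(z_{\phi^{(i)}})=-1$, and both sides vanish.

\begin{prop}\label{key}
Suppose that each of $J$ and $J^c$ contains at most one element of $I_\sigma$. Then
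\[
\Jac_\xi(\Theta_\phi(J))=
\begin{cases}
\sum_{i\in I_\sigma}\Theta_{\phi^{(i)}}(J)&\text{if }x>0,\\
0&\text{if }x=0.
\end{cases}
\]
\end{prop}
\begin{proof}
Both sides are unchanged when $J$ is replaced by $J^c$, so we may assume that $\dim\phi_J$ is even.
Apply Theorem \ref{comp} (2) to \eqref{ecr}:
\[
\Jac_\xi(\Theta_\phi(J))
=\Jac_{\xi\chi}(\Sigma_{\phi_{J^c}\chi})\star\Sigma_{\phi_J}
+\Sigma_{\phi_{J^c}\chi}\star\Jac_\xi(\Sigma_{\phi_J}).
\]
Now use Lemma \ref{stable}, with $\rho\chi$ in place of $\rho$ for the first term.
The term belonging to $J^c$, or to $J$, vanishes if that set misses $I_\sigma$ or if $x=0$.
Otherwise the set contains a single $i\in I_\sigma$,
and the term is the right-hand side of \eqref{ecr} with $\phi^{(i)}$ in place of $\phi$.
This replacement changes neither the parity of $\dim\phi_J$ nor $\det\phi_J$, since $\rho$ is self-dual.
So the term equals $\Theta_{\phi^{(i)}}(J)$.
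\end{proof}

\subsection{Multiplicity one}

\begin{proof}[Proof of Theorem \ref{jac1} (2), and of (4) for $m=1$]
Every $J$ satisfies the hypothesis of Proposition \ref{key}.
Apply $\Jac_\xi$ to \eqref{fourier}.
The result is $0$ if $x=0$, and is $\pi(\phi',\eta')$ by \eqref{fourier'} if $x>0$.
\end{proof}

\subsection{Multiplicity two}

\begin{proof}[Proof of Theorem \ref{jac1} (3), and of (4) for $m=2$]
Let $I_\sigma=\{1,2\}$.
Define $\eta_\pm$ as in (3), also when $x=0$, and put $\pi_\pm=\pi(\phi,\eta_\pm)$.
We have $\eta_\pm(\alpha_1)=\eta_\pm(\alpha_2)$ and $\eta_\pm(z_\phi)=1$.

By Theorem \ref{LLC} (3), the sum $\pi_++\pi_-$ equals $\St\rtimes\pi(\phi_0,\eta_0)$.
By Lemma \ref{stable} (1), $\Jac_\xi$ kills $\pi(\phi_0,\eta_0)$.
Hence \eqref{ind} gives
\begin{equation}\label{sum}
\Jac_\xi(\pi_++\pi_-)=2\cdot\Lambda\rtimes\pi(\phi_0,\eta_0).
\end{equation}

For the difference, \eqref{fourier} gives
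\[
\pi_+-\pi_-=2^{-|I|}\sum_{J\subset I}\bigl(\eta_+(\alpha_J)-\eta_-(\alpha_J)\bigr)\,\Theta_\phi(J).
\]
The coefficient of $\Theta_\phi(J)$ is zero unless $J$ contains exactly one of $1$ and $2$.
So Proposition \ref{key} applies to every term that occurs.
If $x=0$, we get $\Jac_\xi(\pi_+-\pi_-)=0$.
If $x>0$, we get from \eqref{fourier'} that
\begin{equation}\label{diff}
\Jac_\xi(\pi_+-\pi_-)
=\sum_{i=1,2}\bigl(\pi(\phi^{(i)},\eta'_+)-\pi(\phi^{(i)},\eta'_-)\bigr)
=2\bigl(\pi(\phi',\eta'_+)-\pi(\phi',\eta'_-)\bigr).
\end{equation}
The terms for $i=1$ and $i=2$ agree because $\eta_\pm(\alpha_1)=\eta_\pm(\alpha_2)$.
In both cases, adding the result to \eqref{sum} and dividing by $2$ gives the stated formula for $\Jac_\xi(\pi_+)$.
\end{proof}

\subsection{The full Jacquet module}

\begin{proof}[Proof of Theorem \ref{jac2}]
By Lemma \ref{tri}, it is enough to show that the two sides of the first formula
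have the same image under $\ell_\fm\otimes\id$ for every multisegment $\fm$.
By \eqref{trans}, this means that
\[
\Jac_\fm(\pi)=\sum_{\fk,\fl\in K_\phi}\ell_\fm(\Delta_\fk)\,m'_{\fk,\fl}\cdot\Jac_\fl(\pi).
\]
If $\fm\in K_\phi$, this holds by the definition of $(m'_{\fk,\fl})$.
If $\fm\notin K_\phi$, Lemma \ref{supp} shows that the right-hand side is zero and that $L_\fm(\tau_\phi)=0$.
The left-hand side is then zero as well, by Lemma \ref{stable} (1).

The second formula is the part of the first in which the cuspidal support of the left factor
consists of letters $\rho|\cdot|^x$.
Indeed, the cuspidal support of every constituent of $\Delta_\fk$ is the multiset of letters of $\fk$,
and $m'_{\fk,\fl}=0$ unless $\fk$ and $\fl$ have the same multiset of letters.
\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[Ar]{Ar}
J.~Arthur,
\emph{The endoscopic classification of representations: orthogonal and symplectic groups},
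Amer. Math. Soc. Colloq. Publ. \textbf{61}, 2013.

\bibitem[At]{At}
H.~Atobe,
\emph{Jacquet modules and local Langlands correspondence},
Invent. Math. \textbf{219} (2020), 831--871; arXiv:1812.06607.

\bibitem[AGIKMS]{AGIKMS}
H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W.~Shin,
\emph{Local intertwining relations and co-tempered $A$-packets of classical groups},
arXiv:2410.13504.

\bibitem[BZ]{BZ}
I.~N.~Bernstein and A.~V.~Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups. I},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{10} (1977), 441--472.

\bibitem[C]{C}
W.~Casselman,
\emph{Characters and Jacquet modules},
Math. Ann. \textbf{230} (1977), 101--105.

\bibitem[CCW]{CCW}
R.~Chen, J.~Q.~Chong and C.~Wang,
\emph{Non-tempered GGP conjecture for classical groups: the Bessel case},
arXiv:2611.20494.

\bibitem[GI]{GI}
W.~T.~Gan and A.~Ichino,
\emph{The Gross--Prasad conjecture and local theta correspondence},
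Invent. Math. \textbf{206} (2016), 705--799.

\bibitem[H]{H}
K.~Hiraga,
\emph{On functoriality of Zelevinski involutions},
Compos. Math. \textbf{140} (2004), 1625--1656.

\bibitem[MW1]{MW1}
C.~M{\oe}glin and J.-L.~Waldspurger,
\emph{Sur le transfert des traces d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu},
Selecta Math. (N.S.) \textbf{12} (2006), 433--515.

\bibitem[MW2]{MW2}
C.~M{\oe}glin and J.-L.~Waldspurger,
\emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral},
Ast\'erisque \textbf{347} (2012), 167--216.

\bibitem[T]{T}
M.~Tadi\'c,
\emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups},
J. Algebra \textbf{177} (1995), 1--33.

\bibitem[X]{X}
B.~Xu,
\emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$},
Manuscripta Math. \textbf{154} (2017), 441--502; arXiv:1504.08364.

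\bibitem[Z]{Z}
A.~V.~Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
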